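\documentclass[a4paper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\fix}{\mathrm{fix}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\T}{\mathsf{T}}

\title{Guessing games and index coding: undirected graphs are as general as digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The guessing number $g(D)$ of a digraph $D$ measures how many fixed points a finite dynamical system on $D$ can have, and it determines the broadcast rate of index coding on $D$. Much of the work on these parameters concerns undirected graphs, where one could hope for a simpler theory. We prove that from any digraph $D$ one can construct, in polynomial time, an undirected graph $G$ and an integer $k$ such that $g(G) = g(D) + k$. The reduction is exact and covers all codes, linear or not. As a first consequence, it is undecidable whether the broadcast rate of an undirected graph is below a given integer. As a second, every real algebraic number is, modulo one, the guessing number of an undirected graph. In particular, guessing numbers and broadcast rates of undirected graphs can be irrational.
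\end{abstract}

\section{Introduction} \label{sec:intro}

A \textbf{finite dynamical system} (FDS) is a map from $A^n$ to itself, where $A$ is a finite alphabet. Its interaction graph records which variables each coordinate reads. The \textbf{guessing number} of a digraph $D$, introduced by Riis \cite{Rii07}, is the exponent of the largest number of fixed points that $D$ allows over large alphabets. It is the value of the hat game in which all players must guess correctly, and also the capacity of a storage system in which each node is repaired from its in-neighbours \cite{Maz15}.

In \textbf{index coding} \cite{BBJK11}, a sender broadcasts one message from which each vertex must recover its own data, knowing the data of its in-neighbours. The optimal broadcast rate and the guessing number add up to the number of vertices \cite{GR11, Gad18}. Network coding reduces to index coding \cite{EEL15}, so these parameters inherit its difficulty. Solvability of network coding is undecidable \cite{Li22}, and so is membership in the closure of the entropy region \cite{Yas25}. A recent preprint shows the same for comparing the broadcast rate of a digraph with an integer \cite{Bag26}.\\
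~\\
\textbf{Undirected graphs} model mutual visibility and two-way links, and they have a literature of their own. The guessing number is known for perfect graphs, cycles and their complements \cite{CM11, BKL10}, where it comes from a fractional clique cover. Such covers are not always optimal, even without triangles \cite{CDR14}. Shannon's inequalities do not always give the right upper bound \cite{BCDRV14}, and linear codes over a fixed field can be far from optimal \cite{LS09}. These results exhibit particular phenomena in undirected graphs, but leave open whether symmetry simplifies the problem at all. To our knowledge, it was not known whether the guessing number of an undirected graph is always rational, as routing capacities are \cite{CDFZ06}.

There is an obstruction to simulating an arc by an undirected gadget. The transpose of a linear solution on a digraph is a solution on its converse, and an undirected graph is its own converse. So a gadget that lets information pass linearly in one direction also lets it pass in the other.\\
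~\\
In this paper, we prove that the undirected problem is equivalent to the directed one. Section \ref{sec:background} gives the background. In Section \ref{sec:symmetric}, we build a graph that carries a digraph and its converse on two channels which cannot mix (Theorem \ref{th:symmetric}). In Section \ref{sec:main}, we use a nonlinear code to make the converse irrelevant. This gives our main result, Theorem \ref{th:main}: every digraph has the same guessing number as some undirected graph, up to an explicit integer. In Section \ref{sec:irrational}, we show that all real algebraic numbers occur modulo one (Theorem \ref{th:algebraic}). The statements about digraphs in Sections \ref{sec:main} and \ref{sec:irrational} serve as inputs to the reduction, and we prove them in full. Our results concern the limit over large alphabets; we make no claim for a fixed alphabet.

\section{Background} \label{sec:background}

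\subsection{Notation for digraphs, guessing games and index coding}

Digraphs are finite and loopless. A \textbf{graph} is a digraph whose arcs come in opposite pairs. We write $\inn(v)$ for the in-neighbourhood of $v$, and $D^\T$ for the \textbf{converse} of $D$, in which all arcs are reversed. Let $D$ have vertex set $V$ of size $n$, and let $[q] = \{0, \dots, q-1\}$. Then $F(D,q)$ is the set of maps $f : [q]^V \to [q]^V$ such that each $f_v$ depends only on $x_{\inn(v)}$, and
$$
	g(D,q) := \max_{f \in F(D,q)} \log_q |\fix(f)|.
$$
An \textbf{index code} is a function $h$ on $[q]^V$ such that each $x_v$ is determined by $h(x)$ and $x_{\inn(v)}$. Let $b(D,q)$ be the least value of $\log_q |\mathrm{Im}(h)|$. By \cite{GR11} (see also \cite[Theorem 1]{Gad18}),
$$
	g(D) := \sup_q g(D,q) = \lim_{q \to \infty} g(D,q), \qquad b(D) := \inf_q b(D,q) = \lim_{q \to \infty} b(D,q) = n - g(D).
$$
The guessing number is additive over disjoint unions, and adding arcs cannot decrease it. If a linear map $x \mapsto xM$ lies in $F(D,q)$, then $x \mapsto xM^\T$ lies in $F(D^\T,q)$ and has the same number of fixed points.

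\subsection{Polymatroids}

A \textbf{polymatroid} is a nondecreasing submodular set function $\mu$ with $\mu(\emptyset) = 0$. We write $\mu(A \mid B) = \mu(A \cup B) - \mu(B)$. All random variables take finitely many values.

Let $x$ be a uniformly random fixed point of some $f \in F(D,q)$, and take entropies in base $q$. Put
\begin{equation} \label{eq:mu}
	\mu(A) := |A| - H(x_A \mid x_{V \setminus A}), \quad \text{so that} \quad \mu(A \mid B) = |A| - H(x_A \mid x_{V \setminus (A \cup B)})
\end{equation}
for disjoint $A$ and $B$. Then $\mu$ is a polymatroid with $\mu(v) \le 1$ and $\mu(V) = n - \log_q |\fix(f)|$. Moreover,
\begin{equation} \label{eq:decode}
	\mu(v \mid A) = 1 \quad \text{whenever $A$ contains neither $v$ nor an in-neighbour of $v$.}
\end{equation}
These are the constraints of the linear program in \cite{BKL10}, in dual form. By compactness, some polymatroid satisfying \eqref{eq:decode} has $\mu(V) = b(D)$.

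\subsection{Rule systems}

It is convenient to allow several constraints on one variable. A \textbf{rule system} $\Pi$ consists of a finite set $P$ of variables, a positive integer capacity $c_x$ for each $x \in P$, and a list of rules $B \to x$ with $B \subseteq P \setminus \{x\}$. Each $x$ has at least one rule. A \textbf{code} is a subset $C$ of $\prod_x [q]^{c_x}$ on which $x$ is a function of $B$ for every rule $B \to x$. Let $\val(\Pi)$ be the supremum of $\log_q |C|$ over all $q$ and $C$. A digraph $D$ is the rule system with unit capacities and rules $\inn(v) \to v$, and its value is $g(D)$.

\begin{lemma} \label{lem:coding}
Let the variables of $\Pi$, together with a further variable $Q$, have any joint distribution, and let $t \ge 0$. Then
$$
	H(P \mid Q) \le t \cdot \val(\Pi) + \sum_{x \in P} \epsilon_x, \quad \text{where} \quad
	\epsilon_x = \max\{0, H(x \mid Q) - t c_x\} + \max_{B \to x} H(x \mid B, Q).
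$$
\end{lemma}

\begin{proof}
We may work in bits and assume $t > 0$. We use the Slepian--Wolf theorem \cite{SW73}: for $N$ independent samples of $(x,y)$, a random hash of $x^N$ of rate above $H(x \mid y)$ determines $x^N$ given $y^N$, with error probability $o(1)$.

Fix $\eta > 0$ and let $q = \lceil 2^{tN} \rceil$. For each $x$, take a hash $a_x$ of rate $\epsilon_x + \eta$ and an independent hash $i_x$ with values in $[q]^{c_x}$. For some choice of the hashes, with probability $1 - o(1)$, every $x^N$ is decoded correctly from $(a_x, i_x, Q^N)$, and also from $(a_x, B^N, Q^N)$ for every rule $B \to x$.

Fix the values of $Q^N$ and of all the $a_x$. The tuples $(i_x)_{x \in P}$ of the correctly decoded outcomes then form a code, and they determine those outcomes. Hence
$$
	N H(P \mid Q) \le N \sum_x (\epsilon_x + \eta) + \val(\Pi) \log_2 q + o(N).
$$
Let $N \to \infty$, then $\eta \to 0$.
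\end{proof}

We turn $\Pi$ into a digraph $D(\Pi)$ by a variant of the butterfly construction of \cite{DZ06}. Each variable $x$ becomes a group of $c_x$ vertices, with values in $\mathbb{Z}_q^{c_x}$. If $x$ has a single rule $B \to x$, its in-neighbourhood is $B$. If $x$ has rules $B_1, \dots, B_k \to x$ with $k \ge 2$, we add groups $u, y_1, \dots, y_k$ of size $c_x$ and set
$$
	\inn(x) = \{u, y_1, \dots, y_k\}, \quad \inn(u) = \{x, y_1, \dots, y_k\}, \quad \inn(y_j) = \{u\} \cup \{y_i : i \ne j\} \cup B_j.
$$
Let $\kappa(\Pi)$ be the sum of $k c_x$ over all these $x$.

\begin{lemma} \label{lem:rules}
We have $g(D(\Pi)) = \val(\Pi) + \kappa(\Pi)$.
\end{lemma}

\begin{proof}
Given a code, choose the $y_j$ freely and put $u = x + y_1 + \dots + y_k$. Every group is then determined by its in-neighbours, which gives the lower bound.

Conversely, take a uniformly random fixed point. It is determined by $P$ and the tuples $y = (y_1, \dots, y_k)$. Given $B_j$, the $k$ groups $u$ and $y_i$ ($i \ne j$) determine $x$ and $y$. Thus
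$$
	H(x \mid B_j) + H(y \mid P) \le H(x, y \mid B_j) \le k c_x
$$
for all $j$. The total entropy is therefore at most $H(P) + \kappa(\Pi) - \sum_x \max_{B \to x} H(x \mid B)$. Now apply Lemma \ref{lem:coding} with $t = 1$.
\end{proof}

\section{A graph that carries a digraph and its converse} \label{sec:symmetric}

\begin{theorem} \label{th:symmetric}
From any digraph $D$ on $n \ge 1$ vertices, one can construct in polynomial time a graph $G$ on $O(n^2)$ vertices such that
$$
	b(G) = 6n(7n + 11) + \max\{b(D), b(D^\T)\}.
$$
\end{theorem}

The graph is built around an orthogonality graph, a device which Peeters \cite{Pee96} used for scalar linear codes. We attach two sets of vertices to it along two isotropic vectors. Isotropy lets each set send information to the other, but not to itself. To enforce this for nonlinear codes we use the ``bug'' configuration of Kochen and Specker \cite{KS67}.

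\subsection{The construction}

Give $\GF(11)^4$ the standard bilinear form. A \textbf{point} is a one-dimensional subspace spanned by a vector $y$ with $\langle y, y \rangle \ne 0$. We denote it by such a vector, fixed once and for all. Let
$$
	\sigma = (2, 2, -4, -3), \qquad \sigma' = (2, -4, 2, 3).
$$
Then $\langle \sigma, \sigma \rangle = \langle \sigma', \sigma' \rangle = 0$ and $\langle \sigma, \sigma' \rangle = 1$.

Let $V$ be the vertex set of $D$, and let $V^*$ be a set of $n$ new indices. The graph $G_0$ has $n$ vertices for each point $y$; we also write $y$ for this set. It also has three vertices $z_v, z'_v, w_v$ for each $v \in V \cup V^*$. These form the sets $Z$, $Z'$, $W$, and we write $Z_U = \{z_v : v \in U\}$, and likewise $Z'_U$ and $W_U$. The edges are as follows.
\begin{enumerate}
	\item Two distinct points are completely joined if they are not orthogonal.
	\item A point $y$ is completely joined to $Z$ if $\langle y, \sigma \rangle \ne 0$, and to $Z'$ if $\langle y, \sigma' \rangle \ne 0$.
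	\item Each $w_v$ is adjacent to $z_v$ and $z'_v$.
	\item For each arc $(u,v)$ of $D$, the vertices $z_u$ and $z'_v$ are adjacent.
\end{enumerate}
Let $K = 7n + 11$. The graph $G$ consists of $K$ copies of $G_0$, in which the sets $Z_{V^*}$ of different copies are completely joined. Throughout this section, $\beta = \max\{b(D), b(D^\T)\}$.

\subsection{The upper bound}

\begin{proposition} \label{prop:upper}
We have $b(G) \le 6nK + \beta$.
\end{proposition}

\begin{proof}
Use the alphabet $\GF(11)^N$. Take index codes $h$ for $D$ and $h'$ for $D^\T$, both with values in $\GF(11)^\ell$, where $\ell \le nN$ and $\ell/N \to \beta$. Among the $nN$ symbol positions indexed by $V^*$, call the first $\ell$ the head and the others the tail. We identify vertices with their data, and write $x_y \in \GF(11)^{nN}$ for the data of the point $y$.

In each copy, let $m \in \GF(11)^{nN}$ consist of $h(Z_V)$ followed by the tail of $Z_{V^*}$. Let $m'$ consist of $h'(Z'_V)$ followed by the tail of $Z'_{V^*}$. For each copy, broadcast
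$$
	\Sigma = \sigma \otimes m + \sigma' \otimes m' + \sum_y y \otimes x_y
$$
and all the sums $z_v + z'_v + w_v$, omitting $z_v$ from the sum in the head positions. Finally, broadcast the sum over all copies of the head of $Z_{V^*}$. The total length is $6nKN + \ell$.

A vertex in the point $y$ pairs $\Sigma$ with $y$. It knows every resulting term except $\langle y, y \rangle x_y$, so it decodes. The vertex $w_v$ decodes from its sum.

The vertex $z'_v$ pairs $\Sigma$ with $\sigma'$. This removes $m'$, and it knows the data of the remaining points, so it obtains $m$. If $v \in V$, it knows $z_u$ for all $u \in \inn(v)$, so it recovers $z_v$ from $h(Z_V)$. If $v \in V^*$, it reads the tail part of $z_v$ from $m$. In both cases it knows $w_v$, and the sum yields $z'_v$.

Symmetrically, $z_v$ obtains $m'$ and decodes all its symbols outside the head. It decodes those in the head from the final sum, since it is adjacent to $Z_{V^*}$ in every other copy.
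\end{proof}

\subsection{The lower bound}

\begin{proposition} \label{prop:lower}
We have $b(G) \ge 6nK + \beta$.
\end{proposition}

\begin{proof}
Take any FDS on $G$ with a fixed point, and let $\mu$ be as in \eqref{eq:mu}. We must show that $\mu(V(G)) \ge 6nK + \beta$.

Let $X_i$ be the $i$-th copy with its set $Z_{V^*}$ removed, and let $X = \bigcup_i X_i$. No vertex of the $i$-th copy has a neighbour in $X \setminus X_i$. The set $W$ and four pairwise orthogonal points form an independent set of size $6n$. So by \eqref{eq:decode}, $\mu(X_i \mid X \setminus X_i) = 6n + \delta_i$ with $\delta_i \ge 0$.

Fix a copy $i$ which minimises $\delta = \delta_i$. From now on, all named sets lie in this copy. Put $t = \mu(Z_{V^*} \mid X)$. By submodularity,
\begin{equation} \label{eq:total}
	\mu(V(G)) \ge \mu(X) + t \ge 6nK + K\delta + t.
\end{equation}
It suffices to prove that $\beta \le t + K\delta$.

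Let $\nu(A) = \mu(A \mid X \setminus X_i)$ and $\phi(A) = \nu(A \mid W)$. Then $\nu$ satisfies \eqref{eq:decode} on the copy. Also, $\phi(y \mid A) = n$ for a point $y$ whenever $A$ contains no vertex or neighbour of $y$. With $Y = X_i \setminus W$, we have
$$
	\phi(Y) = 4n + \delta, \qquad \phi(Z_{V^*} \mid Y) = t.
$$
For a point $y$, let $H_y$ be the set of vertices of $Y \setminus y$ not adjacent to $y$. We use the four points
$$
	a = (2,1,1,0), \quad c = (1,1,1,0), \quad \bar a = (0,1,-1,2), \quad \bar c = (0,1,-1,1).
$$

\begin{claim} \label{claim:bug}
We have $\phi(Y \mid H_c \cup a) \le 3\delta$ and $\phi(Y \mid H_{\bar c} \cup \bar a) \le 3\delta$.
\end{claim}

\begin{subproof}
Let $y_1, \dots, y_4$ be pairwise orthogonal points. Then $\phi(y_1 \cup y_2 \cup y_3) = 3n$, while $\phi(H_{y_4}) \le \phi(Y) - n = 3n + \delta$. So adding $H_{y_4}$ to a set containing $y_1, y_2, y_3$ increases $\phi$ by at most $\delta$. The same holds for adding $Y$ to a set containing all four points. Each row below consists of pairwise orthogonal points:
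$$
	\begin{array}{llll}
	(2,1,1,0), & (0,1,-1,0), & (0,0,0,1), & (-1,1,1,0);\\
	(1,-1,0,0), & (1,1,0,0), & (0,0,0,1), & (0,0,1,0);\\
	(1,0,-1,0), & (1,0,1,0), & (0,0,0,1), & (0,1,0,0).
	\end{array}
$$
The set $H_c \cup a$ contains the first three points of the first row, so we add $H_{(-1,1,1,0)}$. It now contains the first three points of the second row, so we add $H_{(0,0,1,0)}$. It now contains the third row, so we add $Y$. This proves the first bound.

The isometry $(x_1,x_2,x_3,x_4) \mapsto (x_4,x_2,-x_3,x_1)$ maps $(a,c)$ to $(\bar a, \bar c)$. Applying it to the three rows proves the second bound.
\end{subproof}

For $s \in \{\sigma, \sigma'\}$, we have $\langle s, c \rangle = \langle s, \bar a \rangle = 0$, $\langle s, a \rangle = 2$ and $\langle s, \bar c \rangle = \pm 3$. Also $\langle c, \bar a \rangle = 0$ and $\langle a, c \rangle = \langle \bar a, \bar c \rangle = 4$. Hence
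$$
	c_s = c - 2s, \qquad a_s = \bar a - \frac{4}{\langle s, \bar c \rangle}\, s
$$
are points, with $c_s \perp a$ and $a_s \perp \bar c$. Both $c$ and $c_s$ are orthogonal to each of $s$, $\bar a$, $a_s$. Let $L_s = \bar a \cup a_s$. No vertex of $Z$ has a neighbour in $L_\sigma$, and no vertex of $Z'$ has a neighbour in $L_{\sigma'}$.

\begin{claim} \label{claim:port}
Let $s = \sigma$ and $T \subseteq Z$, or let $s = \sigma'$ and $T \subseteq Z'$. Then
$$
	\phi(T) \le n + \phi(T \mid Y) + 4\delta, \qquad \phi(T \mid L_s) \le \phi(T \mid Y) + 7\delta.
$$
\end{claim}

\begin{subproof}
Let $A_1 = H_c \cup T$ and $A_2 = H_{c_s} \cup T$. These contain no neighbour of $c$ and of $c_s$ respectively, so $\phi(A_j) \le \phi(Y \cup T) - n$. Their union contains $H_c \cup a$, so Claim \ref{claim:bug} gives $\phi(A_1 \cup A_2) \ge \phi(Y \cup T) - 3\delta$. Their intersection contains $T \cup L_s$. By submodularity,
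$$
	\phi(T \cup L_s) \le \phi(Y \cup T) - 2n + 3\delta = 2n + \phi(T \mid Y) + 4\delta.
$$
The first bound follows because $\phi(\bar a \mid T) = n$. For the second, $a_s \subseteq H_{\bar c}$, so Claim \ref{claim:bug} gives
$$
	\phi(\bar a \mid a_s) \ge \phi(\bar a \mid H_{\bar c}) \ge \phi(Y \mid H_{\bar c}) - 3\delta \ge n - 3\delta.
$$
Thus $\phi(L_s) \ge 2n - 3\delta$.
\end{subproof}

\begin{claim} \label{claim:transfer}
Let $U \subseteq V \cup V^*$ and $R \subseteq Z \setminus Z_U$, and suppose that $Z'_U$ has no neighbour in $R \cup Z_U$. Then
$$
	\phi(Z_U \mid R) \ge |U| - \phi(Z'_U \mid L_{\sigma'}).
$$
The same holds with $(Z, \sigma)$ and $(Z', \sigma')$ exchanged.
\end{claim}

\begin{subproof}
Let $A = R \cup (W \setminus W_U)$ and $A' = A \cup Z_U \cup L_{\sigma'}$. By \eqref{eq:decode}, $\nu(Z_U \mid A) = \nu(Z'_U \mid A') = |U|$. Therefore
$$
	\nu(W_U \mid A \cup Z_U) \ge \nu(W_U \mid A') \ge \nu(Z'_U \mid A') - \nu(Z'_U \mid A' \cup W_U) \ge |U| - \phi(Z'_U \mid L_{\sigma'}).
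$$
Now use $\phi(Z_U \mid R) = \nu(Z_U \mid A) + \nu(W_U \mid A \cup Z_U) - \nu(W_U \mid A)$ and $\nu(W_U \mid A) \le |U|$.
\end{subproof}

Recall that $Y$ contains $Z'$ and $Z_V$. Claims \ref{claim:port} and \ref{claim:transfer}, with $U = V^*$, give
\begin{align*}
	\phi(Z) &\le n + t + 4\delta, & \phi(Z_{V^*} \mid Z_V) &\ge n - 7\delta,\\
	\phi(Z') &\le n + 4\delta, & \phi(Z'_{V^*} \mid Z'_V) &\ge n - t - 7\delta.
\end{align*}
Hence both $\phi(Z_V)$ and $\phi(Z'_V)$ are at most $t + 11\delta$.

Next take $U = \{v\}$ with $v \in V$, and $R = \{z_u : u \in V,\ u \ne v,\ u \notin \inn(v)\}$. The same claims give $\phi(z_v \mid R) \ge 1 - 7\delta$. Let $Q$ be the restriction of the random fixed point to the vertices outside $(X \setminus X_i) \cup W \cup Z_V$. By \eqref{eq:mu}, we have shown that
$$
	H(Z_V \mid Q) \ge n - t - 11\delta, \qquad H(z_v \mid Z_{\inn(v)}, Q) \le 7\delta \quad (v \in V).
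$$
Lemma \ref{lem:coding} now yields $b(D) \le t + (7n + 11)\delta$. The same argument on $Z'_V$ gives this bound for $b(D^\T)$. Thus $\beta \le t + K\delta$, as required.
\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} prove Theorem \ref{th:symmetric}.

\section{Removing the converse} \label{sec:main}

We now add to $D$ a fixed digraph whose guessing number is an integer and whose converse has a larger guessing number. The converse then has no effect in Theorem \ref{th:symmetric}.

\subsection{An irreversible digraph}

Whether a digraph and its converse can have different guessing numbers is asked in \cite[Problem 6.8]{BCDRV14}. The example we need uses the idea of the adjoint of a matroid \cite{Che74}.

For a polymatroid $h$, write $I(S;T \mid U) = h(S \mid U) - h(S \mid T \cup U)$. \textbf{Ingleton's inequality} is
\begin{equation} \label{eq:ingleton}
	I(S_1;S_2) \le I(S_1;S_2 \mid S_3) + I(S_1;S_2 \mid S_4) + I(S_3;S_4).
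\end{equation}
It fails for entropy when $S_3, S_4$ are independent uniform bits and $S_1, S_2$ are their minimum and maximum. Limits of entropy functions are called \textbf{almost entropic}. They form a convex cone with nonempty interior \cite{ZY97}, so some integer-valued almost entropic $h$ on four elements violates \eqref{eq:ingleton}.

Mat\'u\v{s} \cite{Mat07} proved that the free expansion of such an $h$ is almost entropic. This is a matroid $M^*$ whose ground set $P$ is partitioned into four parts, and in which the rank of a union of parts is given by $h$. Let $M$ be the dual of $M^*$, with rank function $\rk(S) = |S| + \rk_{M^*}(P \setminus S) - \rk_{M^*}(P)$. Substituting this formula shows that $M$ also violates \eqref{eq:ingleton}, with the pairs $(S_1,S_2)$ and $(S_3,S_4)$ exchanged. We delete the loops of $M$, which preserves these properties.

\begin{proposition} \label{prop:irreversible}
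There is a digraph $E$ with $g(E) \ne g(E^\T)$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $M$. The vertices of $E$ are the pairs $(x,H)$, where $H$ is a hyperplane of $M$ and $x \in P \setminus H$. There is an arc from $(x',H')$ to a different pair $(x,H)$ when $x' \notin H$. We show that $b(E) \le r < b(E^\T)$.

Let $\Pi$ be the rule system on $P$ with unit capacities and rules $P \setminus (H \cup \{x\}) \to x$. Each $P \setminus H$ is a circuit of $M^*$. Since $M^*$ is almost entropic, Lemma \ref{lem:coding} gives $\val(\Pi) \ge |P| - r$. Given a code for $\Pi$, consider all assignments $(s_{x,H})$ whose sums $\sum_H s_{x,H}$, taken modulo $q$, form a codeword. The vertex $(x,H)$ can compute the sums for $P \setminus (H \cup \{x\})$, then the sum for $x$, and then its own value. Hence $g(E) \ge |V(E)| - r$, that is, $b(E) \le r$.

Suppose that $b(E^\T) \le r$. Let $\mu$ satisfy \eqref{eq:decode} for $E^\T$, with $\mu(V(E)) \le r$. For $S \subseteq P$, let $A_S = \{(x,H) : S \subseteq H\}$. Then $\mu((x,H) \mid A_{\{x\}}) = 1$. We claim that
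\begin{equation} \label{eq:adjoint}
	\mu(A_T \mid A_S) \ge \rk(S \cup T) - \rk(T).
\end{equation}
Let $l$ be the right-hand side, and choose $x_1, \dots, x_l \in S$ independent over $T$. Choose a hyperplane $H_i$ that avoids $x_i$ and contains $T$ and the other $x_j$. The pair $(x_i,H_i)$ lies in $A_T$, while $A_{\{x_i\}}$ contains $A_S$ and the other pairs. This proves \eqref{eq:adjoint}.

Taking $S = P$, and then $T = \emptyset$, shows that $\mu(A_S) = r - \rk(S)$ for all $S$. Since $A_S \cap A_T = A_{S \cup T}$, submodularity and \eqref{eq:adjoint} together give
$$
	\mu(A_S \cup A_T) = r - I(S;T),
$$
where $I(S;T) = \rk(S) + \rk(T) - \rk(S \cup T)$. For $j \in \{3,4\}$, it follows that
$$
	\mu(A_{S_j} \mid A_{S_1} \cup A_{S_2}) \le \mu(A_{S_j}) - \mu(A_{S_1 \cup S_j} \cup A_{S_2 \cup S_j}) = I(S_1;S_2 \mid S_j).
$$
Therefore
$$
	r - I(S_3;S_4) = \mu(A_{S_3} \cup A_{S_4}) \le r - I(S_1;S_2) + I(S_1;S_2 \mid S_3) + I(S_1;S_2 \mid S_4).
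$$
So $M$ satisfies \eqref{eq:ingleton} for all subsets, a contradiction.
\end{proof}

We do not know the smaller of the two guessing numbers in Proposition \ref{prop:irreversible}. The next lemma rounds it to an integer.

\begin{lemma} \label{lem:J}
There is a digraph $J$ such that $g(J)$ is an integer and $g(J^\T) \ge g(J) + 1$.
\end{lemma}

\begin{proof}
By taking disjoint copies, and the converse if necessary, we get a digraph $E$ on $n$ vertices with $g(E^\T) \ge g(E) + 2$. Let $m = \lfloor n - g(E) \rfloor \ge 1$.

Define a rule system $\Pi$ with unit capacities. Its variables are $x_v$, $w_v^j$ and $y^j$, for $v \in V(E)$ and $1 \le j \le m$. With $w_v^0 = x_v$, the rules are
$$
	x_{\inn(v)} \cup \{w_v^m\} \to x_v, \qquad \{w_v^{j-1}, y^j\} \to w_v^j, \qquad \{w_v^j\} \to y^j.
$$
We claim that $\val(\Pi) = n$. The code with $y^j = 0$ and $w_v^j = x_v$ gives $\val(\Pi) \ge n$.

Conversely, take a uniformly random word of any code. It is determined by $x = (x_v)_v$ and $y = (y^j)_j$. Let $t = 1 - \max_j H(y^j)$, so that $H(y) \le m(1-t)$. If $j$ attains the maximum, then $H(w_v^j \mid y) \le t$, and hence $t_v := H(w_v^m \mid y) \le t$.

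Let $Q$ consist of $y$ and all the $w_v^m$. Since $w_v^m$ is a function of $x_v$ and $y$, we have $H(x_v \mid Q) \le 1 - t_v$. Lemma \ref{lem:coding}, applied to $E$ with the parameter $1 - t$, gives $H(x \mid Q) \le (1-t)g(E) + \sum_v (t - t_v)$. Therefore
$$
	H(x,y) \le H(y) + \sum_v t_v + H(x \mid Q) \le nt + (1-t)(g(E) + m) \le n.
$$

Let $J = D(\Pi)$. By Lemma \ref{lem:rules}, $g(J) = n + \kappa(\Pi)$. The vertices $x_v$ induce $E$. The other vertices carry a linear FDS over $\GF(2)$, with $w_v^j = y^j$, whose fixed points have dimension at least $m + \kappa(\Pi)$. Transposing it, we get
$$
	g(J^\T) \ge g(E^\T) + m + \kappa(\Pi) \ge g(J) + 1. \qedhere
$$
\end{proof}

\subsection{The equivalence}

\begin{theorem}[Equivalence] \label{th:main}
From any digraph $D$ on $n \ge 1$ vertices, one can construct in polynomial time a graph $G$ on $O(n^2)$ vertices and integers $k, k'$ such that
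$$
	g(G) = g(D) + k, \qquad b(G) = b(D) + k'.
$$
\end{theorem}

\begin{proof}
Fix $J$ as in Lemma \ref{lem:J}; the digraph $J$ and the integer $g(J)$ are absolute constants. Let $D'$ be the disjoint union of $D$ and $n$ copies of $J$. Then
$$
	g(D'^\T) \ge n g(J) + n \ge n g(J) + g(D) = g(D').
$$
Hence $\max\{b(D'), b(D'^\T)\} = b(D') = b(D) + n\, b(J)$. Apply Theorem \ref{th:symmetric} to $D'$.
\end{proof}

By \cite[Theorem 9]{Bag26}, the problem of deciding whether $b(D) < k$, given a digraph $D$ and a positive integer $k$, is complete for the recursively enumerable sets. Theorem \ref{th:main} transfers this to graphs.

\begin{corollary}
No algorithm decides, given an undirected graph $G$ and an integer $k$, whether $b(G) < k$. The same holds for deciding whether $g(G) > k$.
\end{corollary}

\section{Irrational guessing numbers} \label{sec:irrational}

\begin{theorem} \label{th:algebraic}
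For every real algebraic number $\alpha$, there is an undirected graph $G$ such that $g(G) - \alpha$ is an integer.
\end{theorem}

By Theorem \ref{th:main}, it suffices to find a digraph. The plan is to force the ranks of the powers of a linear map to satisfy a linear recurrence. Since codes need not be linear, we first define an entropic substitute for these ranks. Its additivity rests on the chain rule argument used for the Gray--Wyner region \cite{GW74}.

\subsection{Entropic ranks}

Each definition below comes with nonnegative quantities called its \textbf{defects}. Whenever we use a definition, we add its defects to a fixed finite list, whose sum is $\Delta$. We write $u \lesssim v$ if $u \le v + O(\Delta)$, and $u \approx v$ if also $v \lesssim u$. In statements about $\rho_n$, the error is $O((n+1)\Delta)$. The implied constants do not depend on $n$ or on the distribution.
\begin{enumerate}
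	\item A \textbf{frame} is a tuple $\Omega = (X,S,Y,U)$ of random variables. Its defects are $H(\Omega \mid X,S)$, $H(\Omega \mid Y,U)$, $I(X;S)$ and $I(Y;U)$.
	\item The \textbf{product} $\Omega_1 \times \Omega_2$ is the frame of componentwise pairs. It has the further defect $I(\Omega_1;\Omega_2)$.
	\item Frames $\Omega$ and $\Omega'$ are \textbf{similar} via a variable $R$ with defects $I(R;\Omega)$ and $I(R;\Omega')$, together with $H(A' \mid A,R)$ and $H(A \mid A',R)$ for the four pairs $A, A'$ of corresponding components.
	\item A frame $\Omega'$ is the \textbf{image} of $\Omega$ with defects $H(A' \mid A)$ for those four pairs, together with $H(X' \mid S,Y)$, $H(Y \mid S,X')$ and $H(Y \mid X,U)$.
\end{enumerate}
The \textbf{model} of an endomorphism $\tau$ of a finite binary vector space is the frame $(x,\ y - \tau x,\ y,\ x - y)$, where $x$ and $y$ are independent and uniform. Its defects vanish. Applying $\tau$ to each component gives an image with no defect, which is a model of $\tau$ restricted to its range. Two independent models of the same map are similar, with no defect, via $R = (x' - x, y' - y)$.

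Let $(X_i,S_i)$ be $(X,S)$ for even $i$ and $(Y,U)$ for odd $i$. Define $\rho_n(\Omega)$ as the infimum of
$$
	I(\Omega;W_0) + \sum_{i=0}^{2n-1} I(X_i; S_i, W_{i+1} \mid W_i) + H(X \mid W_{2n})
$$
over all \textbf{chains} of random variables $W_0, \dots, W_{2n}$ jointly distributed with $\Omega$. We denote the $i$-th term of the sum by $c_i$. Clearly $\rho_0(\Omega) = H(X)$, and constant chains give $0 \le \rho_n(\Omega) \lesssim H(X)$. Since $(X_i,S_i)$ determines $\Omega$ up to a defect,
\begin{equation} \label{eq:cost}
	c_i \approx H(X_i \mid W_i) + H(S_i \mid W_i, W_{i+1}) - H(\Omega \mid W_i, W_{i+1}).
\end{equation}

\begin{lemma} \label{lem:ranks}
The following hold for all $n \ge 0$.
\begin{enumerate}
	\item If $\Omega$ and $\Omega'$ are similar, then $\rho_n(\Omega) \approx \rho_n(\Omega')$.
	\item $\rho_n(\Omega_1 \times \Omega_2) \approx \rho_n(\Omega_1) + \rho_n(\Omega_2)$.
	\item If $\Omega'$ is the image of $\Omega$, then $\rho_n(\Omega') \approx \rho_{n+1}(\Omega)$.
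\end{enumerate}
\end{lemma}

\begin{proof}
A chain for a frame may be taken conditionally independent of all other variables given that frame, and we always do so.

1. Given a chain $(W_i)$ for $\Omega$, use $(W_i,R)$ for $\Omega'$. Given $R$, corresponding components determine each other up to a defect. Conditioning on $R$ changes any entropy of components of $\Omega$ and the $W_i$ by at most $I(R;\Omega)$. So $\rho_n(\Omega') \lesssim \rho_n(\Omega)$, and the situation is symmetric.

2. Pairing chains for $\Omega_1$ and $\Omega_2$ proves $\lesssim$, because the two frames with their chains have mutual information $I(\Omega_1;\Omega_2)$. Conversely, given a chain $(W_i)$ for the product, use $(W_i)$ for $\Omega_1$ and $(W_i,\Omega_1)$ for $\Omega_2$. For corresponding components $A_1, A_2$ and any $W$,
\begin{align*}
	H(A_1,A_2 \mid W) &\ge H(A_1 \mid W) + H(A_2 \mid W,\Omega_1),\\
	H(\Omega_1,\Omega_2 \mid W) &= H(\Omega_1 \mid W) + H(\Omega_2 \mid W,\Omega_1).
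\end{align*}
Together with \eqref{eq:cost} and $I(\Omega_1;\Omega_2) \approx 0$, this shows that each term for the product is $\gtrsim$ the sum of the two corresponding terms.

3. Take a chain $W_0, \dots, W_{2n+2}$ for $\Omega$, and use $W_0, \dots, W_{2n}$ for $\Omega'$. By data processing, all terms except the last are $\lesssim$ the corresponding terms for $\Omega$. For the last,
$$
	H(X' \mid W_{2n}) \lesssim c_{2n} + H(Y \mid W_{2n+1}) \lesssim c_{2n} + c_{2n+1} + H(X \mid W_{2n+2}).
$$
The first step uses that $X'$ is determined by $X$ and also by $(S,Y)$. The second uses that $Y$ is determined by $(X,U)$. Hence $\rho_n(\Omega') \lesssim \rho_{n+1}(\Omega)$.

Conversely, take a chain $W_0, \dots, W_{2n}$ for $\Omega'$. Replacing $W_{2n}$ by $X'$ removes the last term and raises the previous one by at most as much. So assume $W_{2n} = X'$, and append $W_{2n+1} = Y$ and $W_{2n+2} = X$. As a chain for $\Omega$, this has
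$$
	c_{2n} \le I(X;S \mid X') + H(Y \mid S,X') \approx 0,
$$
and the two later terms vanish. Also $I(\Omega;W_0) \le I(\Omega';W_0)$. For $i < 2n$, conditional independence and \eqref{eq:cost} show that $c_i$ exceeds its value for $\Omega'$ by at most
$$
	H(X_i \mid X'_i) + H(S_i \mid S'_i) - H(\Omega \mid \Omega') + O(\Delta).
$$
This is $O(\Delta)$, since $H(\Omega) \approx H(X_i) + H(S_i)$ and likewise for $\Omega'$.
\end{proof}

\subsection{A sharp inequality with an irrational coefficient}

Call $\theta \in (0,1)$ \textbf{admissible} if it is algebraic and all its other conjugates have modulus greater than one.

\begin{proposition} \label{prop:inequality}
Let $\theta$ be admissible. There is an integer combination $\Phi$ of the joint entropies of variables $Z_1, \dots, Z_m$ such that $\Phi \le \theta H(Z_1)$ for all distributions. Moreover, for each $N$ there are linear functions $Z_1, \dots, Z_m$ of a uniform binary vector for which, in bits,
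$$
	H(Z_1) \le N, \qquad H(Z_1, \dots, Z_m) = O(N), \qquad \Phi = \theta N - o(N).
$$
\end{proposition}

\begin{proof}
Let $p(z) = \sum_{j=0}^d a_j z^j$ be an irreducible integer polynomial with root $\theta$. Take frames $\Omega^0, \dots, \Omega^d$, each the image of the previous one. For each $j$, take $|a_j|$ further frames similar to $\Omega^j$. Let $\Omega^+$ and $\Omega^-$ be the products of those with $a_j > 0$ and $a_j < 0$ respectively, and require $\Omega^+$ and $\Omega^-$ to be similar. The variables $Z_i$ are all the components and all the variables $R$, with $Z_1 = X^0$.

Write $\rho_n = \rho_n(\Omega^0)$. By Lemma \ref{lem:ranks},
$$
	e_n := \sum_j a_j \rho_{n+j} = O((n+1)\Delta).
$$
The series $(z - \theta)/p(z) = \sum_n \gamma_n z^n$ has radius of convergence greater than one, and $\rho_n$ grows at most linearly. Therefore
$$
	\rho_1 - \theta \rho_0 = \sum_n \gamma_n e_n = O(\Delta).
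$$
Since $\rho_0 = H(X^0)$ and $\rho_1 \approx H(X^1)$, we can take $\Phi = H(X^1) - C\Delta$ for a large enough integer $C$.

For sharpness, let $\tau$ be nilpotent, with $\lfloor N\theta^{i-1}(1-\theta)^2 \rfloor$ Jordan blocks of size $i$ for each $i \ge 1$. Its space has dimension at most $N$, and its rank is $\theta N - o(N)$. Let $\Omega^0$ be its model, let the $\Omega^j$ be the successive images, and let the further frames be independent copies of these. All defects vanish, except those of the last similarity.

The frames $\Omega^+$ and $\Omega^-$ are models of two nilpotent maps. Since $p(\theta) = 0$, both maps have
$$
	N\theta^{i-1}(1-\theta)^2 \sum_{a_j > 0} a_j \theta^j - O(1)
$$
blocks of size $i$, and neither has more than the main term. So they have isomorphic direct summands of codimension $o(N)$. Taking $R$ on these summands gives $\Delta = o(N)$.
\end{proof}

\subsection{From the inequality to a graph}

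\begin{proposition} \label{prop:digraph}
For every admissible $\theta$ and positive integer $k$, there is a digraph $D$ such that $g(D) - \theta/k$ is an integer.
\end{proposition}

\begin{proof}
Take $\Phi$ from Proposition \ref{prop:inequality}, add a new variable $Z_0$, and let $Z = (Z_0, \dots, Z_m)$. Replacing each positive term $H(S)$ by $H(Z) - H(Z \mid S)$, we write
$$
	\Phi = pH(Z) - \Psi, \qquad \Psi = \sum_{i=1}^s H(T_i \mid S_i),
$$
where $s \ge p$ and the $S_i, T_i$ are sets of variables. We add at least one copy of the zero term $H(Z) - H(Z \mid \emptyset)$, choosing their number so that $k$ divides $p$.

Let $M$ be an integer such that the examples have $H(Z_1, \dots, Z_m) \le MN$. Put $c = M + 1$ and $e = sc - pM \ge 1$. Define a rule system $\Pi$ on $Z$ and further variables $U_1, \dots, U_s, Y$. The capacity of $Z_1$ is $1$, that of $Y$ is $e$, and all others are $c$. The rules are
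$$
	\{U_i\} \cup S_i \to Z_j \ \ (Z_j \in T_i \setminus S_i), \qquad Z \cup \{Y\} \to U_i, \qquad \{U_1, \dots, U_s\} \to Y.
$$
We claim that $\val(\Pi) = e + M + \theta/p$.

Take a uniformly random word of a code, and let $u = H(U_1, \dots, U_s \mid Z)$. Then $u \le H(Y) \le e$. Also $H(U_i \mid Z) \le c - H(T_i \mid S_i)$, so $u \le sc - \Psi$. Averaging these two bounds, the total entropy is
$$
	H(Z) + u \le H(Z) + \Big(1 - \frac{1}{p}\Big) e + \frac{sc - \Psi}{p} = e + M + \frac{\Phi}{p} \le e + M + \frac{\theta}{p}.
$$

Conversely, take a linear example with $N$ large, and let $q = 2^N$. Let $Z_0$ consist of fresh bits, so that $H(Z) = MN + \lfloor \Phi/p \rfloor$. Then $\Psi \le pMN$. Let $U_i$ contain $H(T_i \mid S_i)$ linear bits which determine $T_i$ given $S_i$. This leaves room for $scN - \Psi \ge eN$ further bits in the $U_i$. Fill exactly $eN$ of these places with fresh bits, and let $Y$ consist of those bits. This is a code of size $2^{H(Z) + eN}$, which proves the claim.

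By Lemma \ref{lem:rules}, the disjoint union of $p/k$ copies of $D(\Pi)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:algebraic}]
Since $1/2$ is admissible, Proposition \ref{prop:digraph} and disjoint unions give digraphs with any rational guessing number modulo one. Now let $\alpha$ be irrational, and let $\theta = k\alpha - \lfloor k\alpha \rfloor$. The other conjugates of $\theta$ are $\theta + k(\alpha' - \alpha)$, where $\alpha'$ runs over the other conjugates of $\alpha$. So $\theta$ is admissible for large $k$. As $\alpha - \theta/k$ is rational, a disjoint union of two digraphs has guessing number $\alpha$ modulo one. Theorem \ref{th:main} turns it into a graph.
\end{proof}

\begin{corollary}
There is an undirected graph $G$ whose guessing number and broadcast rate are irrational. For this graph, $g(G,q) < g(G)$ for every $q$, and no linear program built from finitely many information inequalities with rational coefficients has optimum $g(G)$.
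\end{corollary}

\begin{proof}
Take $\alpha = \sqrt{2}$ in Theorem \ref{th:algebraic}. The number $g(G,q)$ is the logarithm in base $q$ of an integer, so it is rational or transcendental by the Gelfond--Schneider theorem. A linear program with rational data has a rational optimum.
\end{proof}

\end{document}
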